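\documentclass[12pt,reqno]{amsart}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,allcolors=blue]{hyperref}

\newcommand{\bk}{\Bbbk}
\newcommand{\uk}{\underline{\bk}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fh}{\mathfrak{h}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fv}{\mathfrak{v}}
\newcommand{\fz}{\mathfrak{z}}
\newcommand{\fR}{\mathfrak{R}}
\newcommand{\rA}{\mathrm{A}}
\newcommand{\rN}{\mathrm{N}}
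\newcommand{\rZ}{\mathrm{Z}}
\newcommand{\IC}{\mathcal{IC}}
\newcommand{\Perv}{\mathrm{Perv}}
\newcommand{\Rep}{\mathrm{Rep}}
\newcommand{\Irr}{\mathrm{Irr}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\pin}{\mathrm{pin}}
\newcommand{\sgn}{\mathrm{sgn}}
\newcommand{\res}{\mathrm{res}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\simto}{\xrightarrow{\sim}}
\newcommand{\hW}{\widehat{W}}
\newcommand{\hV}{\widehat{V}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\title{On the cocycles in the modular generalized Springer correspondence for disconnected groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

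\begin{document}

\begin{abstract}
We parametrize canonically the induction series of a possibly disconnected complex reductive group, in every characteristic, and compute their cocycles from the component group of the centralizer of a regular nilpotent element. We also determine the Fourier transform of every cuspidal perverse sheaf.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Generalized Springer correspondences}

Let $G$ be a complex reductive algebraic group, with Lie algebra $\fg$ and nilpotent cone $\cN_G$, and let $\bk$ be a field, algebraically closed in this introduction. A generalized Springer correspondence describes the set $\fR_{G,\bk}$ of isomorphism classes of simple $G$-equivariant perverse $\bk$-sheaves on $\cN_G$. For connected $G$ it is due to Lusztig~\cite{Lu1} in characteristic $0$ and to Achar--Henderson--Juteau--Riche~\cite{AHJR1,AHJR2,AHJR3} in positive characteristic. The set $\fR_{G,\bk}$ is divided into induction series, indexed by cuspidal triples $(L,\cO,\cE)$, and each series is in canonical bijection with the simple modules of $\rN_G(L)/L$.

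Disconnected groups were treated in characteristic $0$ by Aubert--Moussaoui--Solleveld~\cite{AMS} and Dillery--Schwein~\cite{DS}, and in general by Psaromiligkos--Riche~\cite{PR}. By~\cite[Theorems~4.3 and~5.2]{PR} there is again a partition into series. Each series is parametrized by the simple modules of an endomorphism algebra, which is a twisted group algebra of the stabilizer $W_{(L,\cO,\cE)}$ of $(\cO,\cE)$ in $\rN_G(L)/L$. This description leaves two questions open.

The first is to identify the algebra. Its cocycle can be nontrivial. In characteristic $0$ it is shown in~\cite{AMS} that the cocycle is inflated from the quotient by the relative Weyl group of $G^\circ$, and that the parametrization becomes canonical after restriction to that Weyl group. A canonical description of the algebra is asked for, in all characteristics including $0$, in~\cite[Remark~5.3]{PR}.

The second question arises because the algebra is built from the Fourier transform $(\cO',\cE')$ of $(\cO,\cE)$. The equality $(\cO',\cE')=(\cO,\cE)$ is known for connected groups in characteristic $0$~\cite{Lu2}, for $\mathrm{SL}_n$~\cite[Corollary~6.6]{AHJR2}, and for connected groups in rather good characteristic~\cite[Corollary~2.7]{AHJR4}. The general case is raised in~\cite[Remark~2.13]{AHJR1}, \cite[Conjecture~3.4.2]{DS} and~\cite[Remark~3.12]{PR}.

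\subsection{Statement}

We answer both questions, with no condition on $G$ or on the characteristic of $\bk$. Set $\Pi=G/G^\circ$. Let $\Gamma$ be the component group of the centralizer in $G$ of a regular nilpotent element. It is an extension of $\Pi$ by $\Gamma_0=\rZ(G^\circ)/\rZ(G^\circ)^\circ$.

\begin{enumerate}
\item \emph{Fourier transform of cuspidal pairs} (Theorem~\ref{thm:fourier}). For any cuspidal pair $(\cO,\cE)$ of $G$ we have
\[
(\cO',\cE')=(\cO,\varepsilon_G\otimes\cE),\qquad\text{where }\varepsilon_G(g)=\det(g\mid[\fg,\fg])\in\{\pm1\}.
\]
Thus the expected equality holds for all connected groups. For disconnected groups it needs a sign, and it fails already for $\mathrm{O}_4$.

\item \emph{Canonical parametrization} (Theorem~\ref{thm:main} and Corollary~\ref{cor:global}). Let $t=(M,\cC,\cF)$ be a cuspidal triple for $G^\circ$, with central character $\chi_t:\Gamma_0\to\bk^\times$ and stabilizer $\rN_G(t)$. Form the finite group $\hW_t=(\rN_G(t)/M)\times_\Pi\Gamma$. There is a canonical bijection
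\[
\fR_{G,\bk}\ \longleftrightarrow\ \bigsqcup_{t\bmod G}\{\text{simple $\hW_t$-modules on which $\Gamma_0$ acts by $\chi_t$}\}.
\]
The cuspidal triples of $G$ above $t$ correspond to simple modules $\rho$ of a normal subgroup of $\hW_t$. The series of $\rho$ consists of the $\hW_t$-modules lying over $\rho$.

\item \emph{The cocycle} (Theorem~\ref{thm:main}\eqref{it:cocycle}). That normal subgroup embeds in $\Gamma$, and the cocycle of the series is inflated from the Clifford class of $\rho$, computed in $\Gamma$. If $L$ is connected, it is the pullback of the image under $\chi_t$ of the extension class of $\Gamma$. Every class in $\mathsf H^2(\Pi,\bk^\times)$, for every finite group $\Pi$, occurs in this way (Example~\ref{ex:all}).
\end{enumerate}

We also prove that the parametrization obtained by Fourier transform agrees, up to a sign character, with the one obtained by restriction to $\cN_G$ (Theorem~\ref{thm:sign}). For the Springer sheaf of a connected group this is the main result of~\cite{AHJR0}.

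The classification of cuspidal pairs is used only in Lemma~\ref{lem:simple}, to fix signs. The results~(1) and~(3) do not depend on it. We do not compute the correspondence for connected groups, which remains unknown in some exceptional cases.

\begin{remark}
Several of the ideas below come from elsewhere. The proof of~(1) transposes to sheaves a known use of the Weil representation, for distributions supported together with their Fourier transform on a quadric cone; see~\cite{AG}. The half-space kernels it uses are in the style of Tamarkin~\cite{Ta}. The analogue of~(1) for invariant functions over a finite field, with a Gauss sum as eigenvalue, is due to Liu--Hsin--Tsai~\cite{LHT}. Normalizing by means of the induced orbit goes back to~\cite[Theorem~9.2]{Lu1} and~\cite[\S3]{AHJR2}. For the description of disconnected groups by the stabilizer of a pinning, see~\cite{GV}. When $L$ is a torus, a family of induced sheaves like the one in~\S\ref{ss:restriction} is used in~\cite[\S3.5]{JY}.
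\end{remark}

\subsection{Outline}

Section~\ref{sec:prelim} recalls what we need from Clifford theory and from~\cite{PR}. Section~\ref{sec:fourier} is about the Fourier transform. In Section~\ref{sec:pinned} we show that there is no cocycle when a connected group is extended by pinned automorphisms. In Section~\ref{sec:param} we compare an arbitrary group with such an extension and deduce the parametrization.

\section{Preliminaries}\label{sec:prelim}

Until the end of Section~\ref{sec:fourier}, $\bk$ is an arbitrary field. We write $\rZ_H(\cdot)$ and $\rN_H(\cdot)$ for centralizers and normalizers in a group $H$, and $\rA_H(x)=\rZ_H(x)/\rZ_H(x)^\circ$.

\subsection{Clifford theory}\label{ss:clifford}

Let $K'$ be a normal subgroup of a finite group $K$, and let $V$ be an absolutely simple $K'$-module with stabilizer $K_V$. Denote by $\Rep(K|V)$ the category of finite-dimensional $K$-modules whose restriction to $K'$ is a direct sum of conjugates of $V$. Denote by $\Irr(K|V)$ the set of isomorphism classes of its simple objects. The following facts hold in any characteristic; see~\cite[\S11]{CR} and~\cite[\S2]{PR}.
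\begin{enumerate}
\item[(C1)] Induction is an equivalence $\Rep(K_V|V)\simto\Rep(K|V)$.
\item[(C2)] If $V$ extends to a $K_V$-module $\overline V$, then $U\mapsto\overline V\otimes U$ is an equivalence $\Rep(K_V/K')\simto\Rep(K_V|V)$.
\item[(C3)] The module $\Ind_{K'}^KV$ is a projective generator of $\Rep(K|V)$, and its simple submodules are the elements of $\Irr(K|V)$.
\end{enumerate}

Set $\cH(K,V)=\End_K(\Ind_{K'}^KV)^{\mathrm{op}}$. This algebra is graded by $K_V/K'$: the endomorphisms of degree $g$ are those which send $1\otimes V$ into $g\otimes V$. It is a twisted group algebra, and we call its class
\[
\kappa(K,V)\in\mathsf H^2(K_V/K',\bk^\times)
\]
the \emph{Clifford class} of $V$. It vanishes if $V$ extends to $K_V$. If $K'$ is abelian and $V=\chi$ is a character, it is the image under $\chi$ of the class of the extension $K'\to K_\chi\to K_\chi/K'$.

\begin{lemma}\label{lem:inflation}
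Let $R$ be a normal subgroup of $K$ with $R\cap K'=1$. Then $R\subseteq K_V$, and $\kappa(K,V)$ is the inflation of $\kappa(K/R,V)$.
\end{lemma}

\begin{proof}
The groups $R$ and $K'$ commute, so $R\subseteq K_V$. An endomorphism of degree $g$ has the form $1\otimes v\mapsto g\otimes\varphi(v)$, where $(g^{-1}hg)\varphi=\varphi h$ for all $h\in K'$. This condition depends only on $gR$. Replacing $g$ by $gR$ therefore defines an algebra morphism $\cH(K,V)\to\cH(K/R,V)$ which maps the component of degree $g$ bijectively onto the component of degree $gR$.
\end{proof}

\subsection{Induction series}\label{ss:series}

We use the conventions of~\cite[\S3]{PR}. The \emph{special} Levi subgroups of $G$ are the groups $L=\rZ_G(\rZ(M)^\circ)$, where $M$ is a Levi subgroup of $G^\circ$. For such a group we have $L\cap G^\circ=L^\circ=M$ and $\rN_G(L)=\rN_G(M)$. If $P$ is a parabolic subgroup with Levi factor $L$, we have the induction functor $\Ind_{L\subseteq P}^G$, from $L$-equivariant complexes on $\fl$ to $G$-equivariant complexes on $\fg$. It sends $\Perv_L(\cN_L,\bk)$ to $\Perv_G(\cN_G,\bk)$.

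An object of $\Perv_G(\cN_G,\bk)$ is \emph{cuspidal} if and only if all composition factors of the underlying $G^\circ$-equivariant perverse sheaf are cuspidal in the sense of~\cite{AHJR1}. A \emph{cuspidal triple} $(L,\cO,\cE)$ consists of a special Levi subgroup, a nilpotent $L$-orbit, and a simple $L$-equivariant local system on it such that $\IC(\cO,\cE)$ is cuspidal. Its \emph{induction series} $\fR_{G,\bk}^{(L,\cO,\cE)}$ is the set of isomorphism classes of simple subobjects of $\Ind_{L\subseteq P}^G\IC(\cO,\cE)$. By~\cite[Corollary~3.16 and Theorem~4.3]{PR}, this set does not depend on $P$, and
\begin{equation}\label{eq:partition}
\fR_{G,\bk}=\bigsqcup_{(L,\cO,\cE)\bmod G}\fR_{G,\bk}^{(L,\cO,\cE)}.
\end{equation}

\subsection{Local systems on Lusztig strata}\label{ss:strata}

Let $M$ be a Levi subgroup of $G^\circ$, let $\cC\subseteq\cN_M$ be an $M$-orbit, and let $x\in\cC$. Let $\fz$ be the center of the Lie algebra of $M$, and let $N$ be the stabilizer of $\cC$ in $\rN_G(M)$. Set
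\[
r=\dim\fz,\quad \fz^\circ=\{s\in\fz\mid\rZ_G(s)^\circ=M\},\quad Y=G\cdot(\cC+\fz^\circ),\quad A=\rA_N(x).
\]
Let $L$ be the special Levi subgroup with $L^\circ=M$, and set $\cO=L\cdot\cC$. By~\cite[Proposition~3.13]{PR}, the map
\[
\pi:\widetilde Y=G\times^L(\cO+\fz^\circ)\to Y
\]
is a Galois covering with group $\rN_G(L,\cO)/L=A/\rA_L(x)$. Hence $Y\cong G\times^N(\cC+\fz^\circ)$.

An $A$-module $X$ defines an $N$-equivariant local system on $\cC$, hence by pullback one on $\cC+\fz^\circ$, hence a $G$-equivariant local system $\Lambda X$ on $Y$. Since $\fz^\circ$ is connected, the functor $\Lambda$ is exact and fully faithful. Its essential image consists of the equivariant local systems which are constant on $x+\fz^\circ$, so it is stable under subquotients.

Let $\cE$ be any $L$-equivariant local system on $\cO$, and let $\widetilde\cE$ be the local system on $\widetilde Y$ defined by $\cE\boxtimes\uk$. Then $\pi_*\widetilde\cE=\Lambda(\Ind_{\rA_L(x)}^A\cE_x)$, and~\cite[Proposition~3.14]{PR} provides a canonical isomorphism
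\begin{equation}\label{eq:indIC}
\Ind_{L\subseteq P}^G\bigl(\IC(\cO,\cE)\boxtimes\uk_\fz[r]\bigr)\cong\IC(Y,\pi_*\widetilde\cE).
\end{equation}

\section{Fourier transform}\label{sec:fourier}

\subsection{Sheaves on a quadric cone}

Let $\fv$ be a complex vector space of dimension $n$, with a nondegenerate symmetric bilinear form $B$, and set $q(x)=B(x,x)/2$. We consider bounded constructible complexes $\cG$ on $\fv$ which are conic, meaning that their cohomology sheaves are constant on $\bR_{>0}$-orbits. The Fourier--Sato transform is defined by
\[
\cG^\wedge=p_{2!}\bigl(p_1^*\cG\otimes\uk_{\{\re B(x,y)\le0\}}\bigr),\qquad \bT_\fv\cG=\cG^\wedge[n].
\]
We refer to~\cite[\S3.7]{KS} for its formal properties. In particular, there is a canonical isomorphism $\cG^{\wedge\wedge}\cong a^*\cG[-2n]$, where $a=-\mathrm{id}$. It uses the complex orientation of $\fv$, so it is compatible with all isometries.

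\begin{lemma}\label{lem:halfspace}
Let $X$ be a finite-dimensional real vector space. Let $\lambda:\fv\times X\to\bR$ and $c:X\to\bR$ be continuous, with $\lambda$ linear in the first variable. For conic $\cG$, restriction induces an isomorphism
\[
p_{X!}\bigl(p_\fv^*\cG\otimes\uk_{\{\lambda+c\le0\}}\bigr)\simto p_{X!}\bigl(p_\fv^*\cG\otimes\uk_{\{\lambda\le0\}}\bigr)\otimes\uk_{\{c\le0\}}.
\]
\end{lemma}

\begin{proof}
The set $\{\lambda\le0,\ c\le0\}$ is closed in $\{\lambda+c\le0\}$. Let $S\subseteq\fv$ be the fiber of the complement over a point of $X$. By base change it is enough to show that $R\Gamma_c(S,\cG)=0$.

We have $S=\{\lambda\le-c\}$ if $c>0$, and $S=\{0<\lambda\le-c\}$ if $c\le0$. In both cases $0\notin S$, and the intersection of $S$ with each ray is empty or a half-open interval. A constant sheaf on a half-open interval has no compactly supported cohomology. So the direct image with proper supports of $\cG_{|S}$ on the sphere $(\fv\smallsetminus\{0\})/\bR_{>0}$ vanishes.
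\end{proof}

In orthonormal coordinates, write $u=u'+iu''$ with $u',u''\in\bR^n$. Then the set $\{\re q\le0\}$ is $\{|u'|\le|u''|\}$. Its projection to $u''\in\bR^n$ is proper, with closed balls as fibers. Hence
\[
R\Gamma_c(\{\re q\le0\},\bk)=\mathfrak o_\fv[-n],
\]
where $\mathfrak o_\fv$ is the orientation line of $\bR^n$, which has a generator that is canonical up to sign. The group $\mathrm O_n(\bR)$ meets all components of $\mathrm O(\fv)$, so $\mathrm O(\fv)$ acts on $\mathfrak o_\fv$ by the determinant.

\begin{proposition}\label{prop:quadric}
Suppose that $\cG$ is conic and that $\cG$ and $\bT_\fv\cG$ are both supported on $\{q=0\}$. Then there is an isomorphism
\[
\bT_\fv\cG\otimes\mathfrak o_\fv\cong\cG
\]
which is functorial in $\cG$ and compatible with the action of $\mathrm O(\fv)$.
\end{proposition}

\begin{proof}
On $\fv^3$, with coordinates $(x,y,z)$, set
\[
f=\re\bigl(B(x,y)+q(y)-B(y,z)\bigr),\qquad \cM=p_{z!}\bigl(p_x^*\cG\otimes\uk_{\{f\le0\}}\bigr).
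\]
We compute $\cM$ in two ways.

First integrate over $x$, with $(y,z)$ fixed. By Lemma~\ref{lem:halfspace} the result is
\[
p_y^*\cG^\wedge\otimes\uk_{\{\re(q(y)-B(y,z))\le0\}}=p_y^*\cG^\wedge\otimes\uk_{\{\re B(y,-z)\le0\}},
\]
where the equality holds because $q$ vanishes on the support of $\cG^\wedge$. Integrating over $y$ gives $\cM\cong a^*\cG^{\wedge\wedge}\cong\cG[-2n]$.

Next use the coordinates $(x,u,z)$, where $u=x+y-z$. We have
\[
B(x,y)+q(y)-B(y,z)=B(x,z)+q(u)-q(z)-q(x),
\]
and $q(x)=0$ on the support of $p_x^*\cG$. Integrate over $x$, with $(u,z)$ fixed. By Lemma~\ref{lem:halfspace} the result is
\[
p_z^*\cG^\wedge\otimes\uk_{\{\re(q(u)-q(z))\le0\}}=p_z^*\cG^\wedge\otimes\uk_{\{\re q(u)\le0\}}.
\]
Integrating over $u$ gives $\cM\cong\cG^\wedge\otimes\mathfrak o_\fv[-n]$.

Comparing the two expressions yields the isomorphism. Every step is functorial in $\cG$ and is defined in terms of $(\fv,B)$ only, so it is compatible with isometries.
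\end{proof}

A morphism between the perverse sheaves underlying two equivariant perverse sheaves is equivariant as soon as it commutes with the action of each element of the group. So if $\cG$ in Proposition~\ref{prop:quadric} is perverse and equivariant for an algebraic group acting by isometries, then $\bT_\fv\cG\cong\det_\fv\otimes\,\cG$ as equivariant perverse sheaves.

\subsection{Cuspidal objects}

Fix a $G$-invariant nondegenerate symmetric bilinear form $B$ on $\fg$, and write $\bT_G$ for $\bT_\fg$. It is an autoequivalence of the category of conic $G$-equivariant perverse sheaves on $\fg$. Using the restriction of $B$ to $\fl$, we have
\begin{equation}\label{eq:commute}
\bT_G\circ\Ind_{L\subseteq P}^G\cong\Ind_{L\subseteq P}^G\circ\,\bT_L;
\end{equation}
see~\cite[Lemma~2.9]{AHJR1} and~\cite[\S3.5]{PR}. The character $\varepsilon_G=\det(\,\cdot\mid[\fg,\fg])$ takes values in $\{\pm1\}$ and is trivial on $G^\circ$. We regard it as a character with values in $\bk^\times$.

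\begin{theorem}\label{thm:fourier}
For cuspidal objects $\cG\in\Perv_G(\cN_G,\bk)$ there is a functorial isomorphism, canonical up to sign,
\[
\bT_G(\cG)\cong(\varepsilon_G\otimes\cG)\boxtimes\uk_{\fz(\fg)}[\dim\fz(\fg)].
\]
In particular, if $G$ is connected, the Fourier transform fixes every cuspidal pair.
\end{theorem}

\begin{proof}
Set $\fv=[\fg,\fg]$. The decomposition $\fg=\fv\oplus\fz(\fg)$ is orthogonal and $\cG$ is supported on $\fv$. Hence $\bT_G(\cG)=\bT_\fv(\cG)\boxtimes\uk_{\fz(\fg)}[\dim\fz(\fg)]$.

For a connected semisimple group, the Fourier transform of a simple cuspidal object is supported on the nilpotent cone~\cite[Proposition~2.11]{AHJR1}. By exactness, $\bT_\fv(\cG)$ is therefore supported on $\cN_G$. The function $q$ is invariant and homogeneous of positive degree, so it vanishes on $\cN_G$. We conclude by Proposition~\ref{prop:quadric}.
\end{proof}

\begin{example}\label{ex:O4}
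Let $G=\mathrm O_4(\bC)$ and $\mathrm{char}(\bk)\ne2$. Then $\fg=\bigwedge^2\bC^4$, so $\varepsilon_G=\det^3=\det$. For $x$ of Jordan type $(3,1)$ we have $\rA_G(x)\cong(\bZ/2)^2$ and $\rA_{G^\circ}(x)\cong\bZ/2$. The nontrivial character of $\rA_{G^\circ}(x)$ is cuspidal, being the exterior square of the cuspidal local system of $\mathrm{SL}_2$. Its two extensions to $\rA_G(x)$ differ by $\det$. So they are exchanged by $\bT_G$, and the equality proposed in~\cite[Remark~3.12]{PR} does not hold for this group.
\end{example}

\subsection{Induced objects}

In the setting of~\S\ref{ss:strata}, for an $A$-module $X$ we set
\[
\Sigma(X)=\bT_G^{-1}\bigl(\varepsilon_G\otimes\IC(Y,\Lambda X)\bigr).
\]
The functor $\IC$ is fully faithful and preserves injections, surjections and socles; see~\cite[\S2]{Ju}. So $\Sigma$ is fully faithful and preserves injections and surjections. Moreover, the simple subobjects of $\Sigma(X)$ are the objects $\Sigma(X')$ with $X'$ a simple submodule of $X$.

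\begin{corollary}\label{cor:sigma}
Let $\cE$ be an $L$-equivariant local system on $\cO$, not necessarily simple, such that $\IC(\cO,\cE)$ is cuspidal. There is an isomorphism, canonical up to sign,
\[
\Ind_{L\subseteq P}^G\IC(\cO,\cE)\cong\Sigma\bigl(\Ind_{\rA_L(x)}^A\cE_x\bigr).
\]
\end{corollary}

\begin{proof}
Let $\fu$ be the Lie algebra of the unipotent radical of $P$. As an $L$-module we have
\[
[\fg,\fg]\cong[\fl,\fl]\oplus(\fz\cap[\fg,\fg])\oplus\fu\oplus\fu^*,
\]
and $L$ acts trivially on $\fz$. Hence $\varepsilon_G$ restricts to $\varepsilon_L$. By~\eqref{eq:commute}, Theorem~\ref{thm:fourier} for $L$, and~\eqref{eq:indIC}, the Fourier transform of the left-hand side is
\[
\IC\bigl(Y,\Lambda\Ind_{\rA_L(x)}^A(\varepsilon_L\otimes\cE_x)\bigr)\cong\varepsilon_G\otimes\IC\bigl(Y,\Lambda\Ind_{\rA_L(x)}^A\cE_x\bigr).\qedhere
\]
\end{proof}

\subsection{Restriction to the nilpotent cone}\label{ss:restriction}

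Let $(L,\cO,\cE)$ be a cuspidal triple. Set
\[
\cI=\Ind_{L\subseteq P}^G\IC(\cO,\cE),\qquad\cK=\IC(Y,\pi_*\widetilde\cE),\qquad W=\rN_G(L,\cO)/L.
\]
By~\eqref{eq:indIC} and base change we have $\cI=\cK_{|\cN_G}[-r]$. This gives an algebra morphism $\res:\End(\cK)\to\End(\cI)$. The algebra
\[
\End(\cK)=\End(\pi_*\widetilde\cE)=\bigoplus_{w\in W}\Hom(\widetilde\cE,w_*\widetilde\cE)
\]
is graded by $W$. For $w\in W$ set $\sgn(w)=\det(w\mid\fz/\fz(\fg))\in\{\pm1\}$.

\begin{theorem}\label{thm:sign}
There is an isomorphism $\bT_G(\cI)\cong\varepsilon_G\otimes\cK$ under which $\bT_G(\res(b))$ corresponds to $\sgn(w)\,b$, for every $b\in\End(\cK)$ of degree $w$. In particular, $\res$ is an isomorphism.
\end{theorem}

\begin{proof}
Let $Z=\rZ(L^\circ)^\circ$. We equip the Lie algebra $\fg\times\fz$ of $G\times Z$ with the form $B\oplus(-B_{|\fz})$. Let $p:\fg\times\fz\to\fg$ be the projection and $i:\fg\times\{0\}\to\fg\times\fz$ the inclusion. Let $\Delta\subseteq\fz\times\fz$ be the diagonal, and set
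\[
\widetilde\cK=\Ind_{L\times Z\subseteq P\times Z}^{G\times Z}\bigl(\IC(\cO,\cE)\boxtimes\uk_\Delta[r]\bigr).
\]
Then $p_!\widetilde\cK=\cK$ and $i^*\widetilde\cK[-r]=\cI$. The complex $\widetilde\cK$ is supported on the closed set
\[
S=\{(g\cdot(v+s+u),s)\mid g\in G,\ v\in\overline\cO,\ s\in\fz,\ u\in\fu\}.
\]
The semisimple part of $g\cdot(v+s+u)$ is conjugate to $s$. It follows that $p$ is finite on $S$, that $S\cap p^{-1}(\cN_G)=S\cap(\fg\times\{0\})$, and that $S$ lies in the quadric cone of $\fg\times\fz$.

Since $L$ is special, $\rN_G(L)/L$ acts faithfully on $\fz$. Let $\fz'\subseteq\fz^\circ$ be the dense open subset where it acts freely, and set $Y'=G\cdot(\cO+\fz')$. The map $(g,v+s)\mapsto(g\cdot(v+s),s)$ identifies $\pi^{-1}(Y')$ with the dense open subset $S\cap p^{-1}(Y')$ of $S$. This identification is $W$-equivariant, for the action of $W$ on the factor $\fz$. On this open subset $\widetilde\cK$ is a shift of $\widetilde\cE$.

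On $S$ the functor $p_!$ is t-exact and kills no nonzero object, and $\cK$ has no nonzero subobject or quotient supported outside $Y'$. So $\widetilde\cK$ is perverse, and it is the intermediate extension of its restriction to $\pi^{-1}(Y')$. Consequently the elements of degree $w$ in $\End(\cK)$ are the $b=p_!\varphi$ with $\varphi:\widetilde\cK\to w_*\widetilde\cK$. For such an element we have $\res(b)=i^*\varphi[-r]$.

The subspace $\Delta$ is its own orthogonal, so $\uk_\Delta[r]$ is fixed by the Fourier transform. By~\eqref{eq:commute} and Theorem~\ref{thm:fourier}, $\bT_{\fg\times\fz}\widetilde\cK$ is therefore supported on $S$ too. Proposition~\ref{prop:quadric} gives a $G$-equivariant isomorphism $\bT_{\fg\times\fz}\widetilde\cK\cong\det_\fg\otimes\,\widetilde\cK$. By functoriality and compatibility with the isometry $(\mathrm{id},w)$, it carries $\bT_{\fg\times\fz}(\varphi)$ to $\det(w\mid\fz)\,\varphi$.

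Now apply the canonical isomorphism $\bT_\fg\circ i^*[-r]\cong p_!\circ\bT_{\fg\times\fz}$ of~\cite[Proposition~3.7.14]{KS}. It commutes with $w$, which preserves the complex orientation of $\fz$. We obtain $\bT_G(\cI)\cong\det_\fg\otimes\,\cK$, with $\bT_G(\res(b))$ corresponding to $\det(w\mid\fz)\,b$.

Finally, $\det_\fg=\varepsilon_G\,\delta$, where $\delta=\det_{\fz(\fg)}$ is trivial on $L$. The map $g\otimes v\mapsto\delta(g)\,g\otimes v$ identifies $\delta\otimes\Ind_{\rA_L(x)}^A\cE_x$ with $\Ind_{\rA_L(x)}^A\cE_x$, and it multiplies endomorphisms of degree $w$ by $\delta(w)$. Since $\det(w\mid\fz)\,\delta(w)=\sgn(w)$, the theorem follows.
\end{proof}

\section{Pinned automorphisms}\label{sec:pinned}

From now on $\bk$ is algebraically closed; see Remark~\ref{rmk:fields} for other fields. In this section $H$ is a connected reductive group and $t=(M,\cC,\cF)$ is a cuspidal triple for $H$. We use the notation of~\S\ref{ss:strata} for $H$, and set $V=\cF_x$ and $W^\circ=\rN_H(M)/M$.

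\subsection{The induced orbit}

Let $\cO_t\subseteq\overline Y$ be the nilpotent orbit induced from $\cC$, and let $j:Y\to\overline Y$ be the inclusion. We need two known facts.
\begin{enumerate}
\item[(F1)] The orbit $\cC$ is distinguished, and $\rN_H(M)$ preserves $\cC$ and the isomorphism class of $\cF$. See~\cite[Proposition~2.6 and Lemma~2.9]{AHJR2} and~\cite[Proposition~3.1]{AHJR3}, or~\cite[Proposition~2.8 and Theorem~9.2]{Lu1} in characteristic $0$.
\item[(F2)] There is a parabolic subgroup $P=M\ltimes U$ of $H$ such that $\rZ_H(y)\subseteq P$ for all $y\in\cO_t\cap(\cC+\fu)$. This is the first hypothesis of~\cite[Theorem~3.1]{AHJR2}, and it is shown there to hold for all distinguished orbits.
\end{enumerate}
Below, $j_*$ is the underived direct image.

\begin{lemma}\label{lem:induced}
\leavevmode
\begin{enumerate}
\item The sheaf $\cD_t=(j_*\pi_*\widetilde\cF)_{|\cO_t}$ is a simple equivariant local system. It has the same rank as $\cF$, and it is constant if $\cF$ is. Up to a shift, it is the restriction to $\cO_t$ of $\Ind_{M\subseteq P}^H\IC(\cC,\cF)$.
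\item There is a unique extension $\overline V$ of $V$ to $A=\rA_{\rN_H(M)}(x)$ such that $(j_*\Lambda\overline V)_{|\cO_t}\ne0$. This restriction is isomorphic to $\cD_t$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The sheaf $j_*\pi_*\widetilde\cF$ is the lowest cohomology sheaf of the complex~\eqref{eq:indIC}. That complex is a direct image along $\mu:H\times^P(\overline\cC+\fz+\fu)\to\fh$. By~\cite[Theorem~7.1.1]{CM}, $\cO_t\cap(\overline\cC+\fu)$ is a single $P$-orbit, open in $\cC+\fu$. With~(F2), this shows that $\mu$ is an isomorphism over $\cO_t$.

Choose $y\in\cO_t\cap(x+\fu)$. The restriction of~\eqref{eq:indIC} to $\cO_t$ is then concentrated in the lowest degree. It corresponds to the pullback of $V$ along $\rA_H(y)=\rA_P(y)\to\rA_M(x)$. This morphism is onto, because $\cO_t\cap(x+\fu)$ is connected and is a single orbit of $\rZ_M(x)U$. All the claims follow.

(2) By~(F1), the algebra $\End(\pi_*\widetilde\cF)=\End_A(\Ind_{\rA_M(x)}^AV)$ is a twisted group algebra of $W^\circ$. By~(1) it acts on $\cD_t$ by scalars. So each homogeneous component contains a unique element which acts as the identity on $\cD_t$. These elements define an action of $W^\circ$ on $\Ind_{\rA_M(x)}^AV$ which permutes the summands $w\otimes V$ simply transitively. The module of invariants $\overline V$ is therefore an extension of $V$. By left exactness, $(j_*\Lambda\overline V)_{|\cO_t}=\cD_t^{W^\circ}=\cD_t$.

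Any extension $V'$ of $V$ embeds in $\Ind_{\rA_M(x)}^AV$, uniquely up to a scalar, so $W^\circ$ acts on its image by a character. If this character is trivial then $V'\cong\overline V$. Otherwise $(j_*\Lambda V')_{|\cO_t}$ is a subsheaf of $\cD_t$ on which $W^\circ$ acts by a nontrivial character, so it is zero.
\end{proof}

The local system $\Lambda\overline V$ is the one constructed in~\cite[Theorem~3.1]{AHJR2}. Indeed, by the proof above, the indecomposable summand of $\pi_*\widetilde\cF=\Lambda(\overline V\otimes\bk[W^\circ])$ which is nonzero on $\cO_t$ after extension comes from the projective cover of the trivial module.

\subsection{Simple groups}

Fix a pinning of $H$. Assume in this subsection that $H$ is quasi-simple and simply connected. Let $\Theta_t$ be the group of pinned automorphisms which preserve the $H$-conjugacy class of $t$.

\begin{lemma}\label{lem:simple}
Assume that $\Theta_t\ne1$ and that $\cF$ is not constant. Then $\Theta_t=\{1,\sigma\}$ has order $2$, the rank of $\cF$ is $1$, and $\cO_t\cap\fh^\sigma$ is nonempty and connected.
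\end{lemma}

\begin{proof}
We first check that a nilpotent orbit of $\fh$ meets $\fh^\sigma$ in at most one $(H^\sigma)^\circ$-orbit. A nilpotent element of $\fh^\sigma$ lies in an $\mathfrak{sl}_2$-triple in $\fh^\sigma$. After conjugation by $(H^\sigma)^\circ$, the neutral element of this triple is dominant for $\fh^\sigma$. The simple roots of $\fh$ restrict to simple roots of $\fh^\sigma$, so it is also dominant for $\fh$. It is therefore determined by the $H$-orbit, and it determines the $(H^\sigma)^\circ$-orbit. This proves connectedness.

For the other claims, let $\chi$ be the character by which $\rZ(H)$ acts on $V$. It is fixed by $\Theta_t$. We use the description of distinguished orbits and of component groups in~\cite[Chapters~6 and~8]{CM}.

\emph{Type $\mathrm A$.} The orbit $\cC$ is regular, so $\rA_M(x)$ is abelian and $\cO_t$ is regular. The sum of the simple root vectors lies in $\cO_t\cap\fh^\sigma$.

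\emph{Type $\mathrm D_n$, $n\ge4$.} If $n>4$, a character of $\rZ(H)$ fixed by the diagram involution factors through the center of $\mathrm{SO}_{2n}$. If $n=4$, every character does so after applying a pinned automorphism. So we may view $t$ as a triple for $\mathrm{SO}_{2n}$, with $M=\prod_i\mathrm{GL}_{k_i}\times\mathrm{SO}_{2m}$.

The orbit $\cC$ is regular in each $\mathrm{GL}_{k_i}$. So $\rA_M(x)$ comes from $\mathrm{SO}_{2m}$, and is an elementary abelian $2$-group. Hence $V$ has dimension $1$. Since $V$ is nontrivial, we have $m\ge2$ and $\mathrm{char}(\bk)\ne2$. By~\cite[\S13]{Lu1} and~\cite[Theorem~8.3]{AHJR2}, a cuspidal pair of $\mathrm{SO}_{2m}$ in characteristic different from $2$ has Jordan type $(2d-1,\dots,3,1)$, with $2m=d^2$. By~\cite[\S7.3]{CM}, $\cO_t$ is obtained by adding $2(n-m)$ to the largest part. It has a part equal to $1$, so it meets $\mathfrak{so}_{2n-1}=\fh^\sigma$, where $\sigma$ is the involution induced by $\mathrm O_{2n}$.

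If $n=4$ then $m=2$, and $\rA_M(x)$ is generated by $-1$. So $\chi\ne1$, and the stabilizer of $\chi$ is $\{1,\sigma\}$.

\emph{Type $\mathrm E_6$.} Here $\sigma$ inverts $\rZ(H)\cong\bZ/3$, so $\chi=1$ and we may pass to the adjoint group. Its Levi subgroups have connected center. In adjoint groups of type $\mathrm A$, $\mathrm D_4$, $\mathrm D_5$ or $\mathrm E_6$, the only distinguished orbit with a nontrivial component group is $\mathrm E_6(a_3)$, for which this group is $\bZ/2$. So $M=H$, the orbit $\cO_t=\cC$ is $\mathrm E_6(a_3)$, and $\cF$ has rank $1$. The weighted Dynkin diagram of $\mathrm E_6(a_3)$ is the unfolding of that of the orbit $\mathrm F_4(a_2)$ of $\fh^\sigma$. Hence $\cO_t$ meets $\fh^\sigma$.
\end{proof}

We can now define a \emph{standard} $\Theta_t$-equivariant structure on $\cD_t$. If $\Theta_t=1$ there is nothing to do. If $\cF$ is constant, we take the trivial structure on the constant sheaf $\cD_t$. In the remaining case, Lemma~\ref{lem:simple} shows that there is a unique isomorphism $\varphi:\sigma^*\cD_t\to\cD_t$ which is the identity on the stalks at points of $\cO_t\cap\fh^\sigma$. The automorphism $\varphi\circ\sigma^*\varphi$ is a scalar and is the identity at these points. So $\varphi$ is an equivariant structure, and we take this one.

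\begin{remark}
The existence of some equivariant structure does not require Lemma~\ref{lem:simple}. Indeed $\cD_t$ is simple and $\Theta_t$ embeds in $\mathfrak S_3$, so the obstruction lies in $\mathsf H^2(\Theta_t,\bk^\times)=0$.
\end{remark}

\subsection{The general case}

We return to an arbitrary connected reductive group $H$ with a pinning.

\begin{proposition}\label{prop:split}
Let $\Omega$ be a finite group acting on $H$ by pinned automorphisms and preserving the $H$-conjugacy class of $t$. Set $N^\sharp=\rN_{H\rtimes\Omega}(M)$. Then $\overline V$ has a canonical extension $V^\sharp$ to $\rA_{N^\sharp}(x)$.
\end{proposition}

\begin{proof}
Let $H_1\times\dots\times H_m$ be the simply connected cover of the derived subgroup of $H$, with each $H_i$ quasi-simple. The triple $t$ pulls back to a product of cuspidal triples $t_i$. By Lemma~\ref{lem:induced}(1) we have $\cO_t=\prod_i\cO_{t_i}$ and $\cD_t\cong\boxtimes_i\cD_{t_i}$.

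Sort the pairs formed by a pinned group $H_i$ and the conjugacy class of $t_i$ into isomorphism classes. Identify the members of each class with one another. Then $\Omega$ acts on $[\fh,\fh]$ through a product of wreath products $\Theta_{t_i}\wr\mathfrak S_{n_i}$, one for each class. The standard structures, together with the permutation of tensor factors, make $\cD_{t_i}^{\boxtimes n_i}$ equivariant for $\Theta_{t_i}\wr\mathfrak S_{n_i}$. No signs arise, because these are local systems placed in degree $0$. We obtain an $\Omega$-equivariant structure on $\cD_t$. Changing the identifications amounts to conjugating by an element of $\prod_i\Theta_{t_i}^{n_i}$, so the structure does not depend on them.

Let $\overline\cF=\Lambda\overline V$ and $\omega\in\Omega$. By the uniqueness in Lemma~\ref{lem:induced}(2) we have $\omega^*\overline\cF\cong\overline\cF$. The functor $(j_*-)_{|\cO_t}$ induces a linear map
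\[
\Hom(\omega^*\overline\cF,\overline\cF)\to\Hom(\omega^*\cD_t,\cD_t).
\]
Both spaces have dimension $1$ and the map preserves isomorphisms, so it is bijective. It is also compatible with composition. Hence the $\Omega$-equivariant structure on $\cD_t$ lifts uniquely to $\overline\cF$.

Since $H$ is connected, morphisms between $H$-equivariant local systems are automatically equivariant. So $\overline\cF$ is now $H\rtimes\Omega$-equivariant. By~(F1), $N^\sharp$ stabilizes $\cC$. Since $\overline\cF$ is constant on $x+\fz^\circ$, \S\ref{ss:strata} applied to $H\rtimes\Omega$ shows that $\overline\cF$ comes from a representation $V^\sharp$ of $\rA_{N^\sharp}(x)$. This representation extends $\overline V$.
\end{proof}

\section{Parametrization of induction series}\label{sec:param}

\subsection{Extended Weyl groups}\label{ss:weyl}

Fix a pinning of $G^\circ$, and let $G_\pin$ be its stabilizer in $G$. The group $G^\circ/\rZ(G^\circ)$ acts simply transitively on pinnings, so $G=G^\circ G_\pin$ and $G^\circ\cap G_\pin=\rZ(G^\circ)$. Thus $\Pi=G/G^\circ$ acts on $G^\circ$ by pinned automorphisms. The finite group $\Gamma=G_\pin/\rZ(G^\circ)^\circ$ fits into an exact sequence
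\[
1\to\Gamma_0\to\Gamma\to\Pi\to1,\qquad\Gamma_0=\rZ(G^\circ)/\rZ(G^\circ)^\circ.
\]
Let $e$ be the sum of the simple root vectors. It is regular nilpotent and fixed by $G_\pin$, and $\rA_{G^\circ}(e)=\Gamma_0$. Hence $\Gamma=\rA_G(e)$, as in the introduction.

Let $t=(M,\cC,\cF)$ be a cuspidal triple for $G^\circ$. We use the notation of~\S\ref{ss:strata} for $G$, and set $V=\cF_x$. The group $\Gamma_0$ acts on $V$ by a character $\chi$. Let $\rN_G(t)\subseteq N$ be the stabilizer of $t$, and set $W_t=\rN_G(t)/M$. Let $\Pi_t$ be the image of $\rN_G(t)$ in $\Pi$, and let $\Gamma_t$ be the preimage of $\Pi_t$ in $\Gamma$. The character $\chi$ is $\Gamma_t$-invariant. We define
\[
\hW_t=W_t\times_\Pi\Gamma.
\]
This group is an extension of $W_t$ by $\Gamma_0$. By~(F1), it is also an extension of $\Gamma_t$ by $W^\circ=\rN_{G^\circ}(M)/M$.

Let $L$ be the special Levi subgroup with $L^\circ=M$, let $\cO=L\cdot\cC$, and let $L_t=L\cap\rN_G(t)$. Denote by $\Gamma_{L,t}$ the preimage of $L_t/M$ in $\hW_t$. It is a normal subgroup. Since $L\cap G^\circ=M$, it meets $W^\circ$ trivially. We can therefore identify it with a normal subgroup of $\Gamma_t$, namely the preimage of $L_tG^\circ/G^\circ$.

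The stabilizer of $V$ in $A$ is $A_t=\rA_{\rN_G(t)}(x)$, and $A_t/\rA_M(x)=W_t$. The group $\widehat A_t=A_t\times_\Pi\Gamma$ contains $\rA_M(x)$ and $\Gamma_0$ as normal subgroups. The respective quotients are $\hW_t$ and $A_t$.

\begin{proposition}\label{prop:extension}
The module $V$ has a canonical extension $\hV$ to $\widehat A_t$ on which $\Gamma_0$ acts by $\chi^{-1}$. Its restriction to $\rA_{\rN_{G^\circ}(M)}(x)$ is $\overline V$.
\end{proposition}

\begin{proof}
Consider the group morphism
\[
\theta:G\times_\Pi G_\pin\to G^\circ\rtimes\Pi,\qquad\theta(n,\gamma)=(n\gamma^{-1},\gamma G^\circ).
\]
The element $\theta(n,\gamma)$ acts on $G^\circ$ and on $\fg$ in the same way as $n$. Apply Proposition~\ref{prop:split} to $H=G^\circ$ and $\Omega=\Pi_t$. Then $\theta$ sends $\rZ_{\rN_G(t)}(x)\times_\Pi G_\pin$ into $\rZ_{N^\sharp}(x)$. On component groups it induces a morphism $\widehat A_t\to\rA_{N^\sharp}(x)$. Let $\hV$ be the pullback of $V^\sharp$.

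For $n\in G^\circ$ we have $\theta(n,1)=n$, so $\hV$ extends $\overline V$. For $z\in\rZ(G^\circ)$ we have $\theta(1,z)=z^{-1}$, so $\Gamma_0$ acts by $\chi^{-1}$.
\end{proof}

Apply~(C2) to $\widehat A_t$. The group $\Gamma_0$ acts trivially on $\hV\otimes U$ if and only if it acts on $U$ by $\chi$. Together with~(C1), this gives an equivalence
\begin{equation}\label{eq:equivalence}
\Rep(\hW_t|\chi)\simto\Rep(A|V),\qquad U\mapsto\Ind_{A_t}^A(\hV\otimes U).
\end{equation}
We define
\[
\Phi_t(U)=\Sigma\bigl(\Ind_{A_t}^A(\hV\otimes U)\bigr).
\]
Denote by $\Phi_t^\circ$ the same functor for $G^\circ$; its source is $\Rep(W^\circ)$. By Theorem~\ref{thm:fourier} and the comment after Lemma~\ref{lem:induced}, $\Phi_t^\circ$ induces the parametrization of~\cite{AHJR2} on simple objects.

\subsection{Parametrization}

We keep the notation of~\S\ref{ss:weyl}.

\begin{theorem}\label{thm:main}
\leavevmode
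\begin{enumerate}
\item\label{it:cusp} There is a canonical bijection $\rho\mapsto\cE_\rho$ from $\Irr(\Gamma_{L,t}|\chi)$ to the set of isomorphism classes of simple $L$-equivariant local systems on $\cO$ whose restriction to $\cC$ contains $\cF$. Each $(L,\cO,\cE_\rho)$ is a cuspidal triple, and
\[
W_{(L,\cO,\cE_\rho)}=(\hW_t)_\rho/\Gamma_{L,t}.
\]
Every cuspidal triple of $G$ arises in this way from some $t$ and $\rho$.

\item\label{it:series} The functor $\Phi_t:\Rep(\hW_t|\chi)\to\Perv_G(\cN_G,\bk)$ is fully faithful, and
\[
\Ind_{L\subseteq P}^G\IC(\cO,\cE_\rho)\cong\Phi_t\bigl(\Ind_{\Gamma_{L,t}}^{\hW_t}\rho\bigr).
\]
It induces a bijection $\Irr(\hW_t|\rho)\simto\fR_{G,\bk}^{(L,\cO,\cE_\rho)}$.

\item\label{it:cocycle} There is a canonical isomorphism of $W_{(L,\cO,\cE_\rho)}$-graded algebras
\[
\End\bigl(\Ind_{L\subseteq P}^G\IC(\cO,\cE_\rho)\bigr)^{\mathrm{op}}\cong\cH(\hW_t,\rho).
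\]
The class of this twisted group algebra is the inflation of the Clifford class $\kappa(\Gamma_t,\rho)$ along
\[
W_{(L,\cO,\cE_\rho)}\to W_{(L,\cO,\cE_\rho)}/W^\circ=(\Gamma_t)_\rho/\Gamma_{L,t}.
\]

\item\label{it:forget} The $G^\circ$-equivariant perverse sheaf underlying $\Phi_t(U)$ is $\bigoplus_{g\in\Pi/\Pi_t}g_*\Phi_t^\circ(U_{|W^\circ})$.
\end{enumerate}
\end{theorem}

\begin{proof}
\eqref{it:cusp} The local systems in question correspond to the elements of $\Irr(\rA_L(x)|V)$. The stabilizer of $V$ in $\rA_L(x)$ is $\rA_{L_t}(x)$. The argument which gave~\eqref{eq:equivalence} shows that
\[
\rho\mapsto V_\rho=\Ind_{\rA_{L_t}(x)}^{\rA_L(x)}(\hV\otimes\rho)
\]
is a bijection from $\Irr(\Gamma_{L,t}|\chi)$ to $\Irr(\rA_L(x)|V)$. Let $\cE_\rho$ be the local system with stalk $V_\rho$. As an $M$-equivariant perverse sheaf, $\IC(\cO,\cE_\rho)$ is a direct sum of $L$-conjugates of $\IC(\cC,\cF)$, so it is cuspidal. Conversely, for any cuspidal triple of $G$, a simple constituent of its restriction to $L^\circ$ provides a suitable $t$.

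Suppose that $b\in A$ carries $V_\rho$ to $V_{\rho'}$. Then $b$ carries $V$ to an $\rA_L(x)$-conjugate of $V$. After multiplying $b$ by an element of $\rA_L(x)$, we may assume that $b\in A_t$. Comparing $V$-isotypic components, we see that an element of $A_t$ carries $V_\rho$ to $V_{\rho'}$ if and only if its lifts to $\widehat A_t$ carry $\rho$ to $\rho'$. Taking $\rho'=\rho$ gives
\[
W_{(L,\cO,\cE_\rho)}=A_{V_\rho}/\rA_L(x)=(\hW_t)_\rho/\Gamma_{L,t}.
\]

\eqref{it:series} The functor $\Phi_t$ is fully faithful because $\Sigma$ and~\eqref{eq:equivalence} are. By~(C3), each object of $\Rep(A|V)$ is a quotient of a direct sum of copies of $\Ind_{\rA_M(x)}^AV$. By Corollary~\ref{cor:sigma}, applied to the local system with stalk $\Ind_{\rA_M(x)}^{\rA_L(x)}V$, the image of this module under $\Sigma$ is supported on $\cN_G$. Since $\Sigma$ preserves surjections, $\Phi_t$ takes values in $\Perv_G(\cN_G,\bk)$.

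By transitivity of induction and the tensor identity,
\begin{equation}\label{eq:tensor}
\Ind_{\rA_L(x)}^AV_\rho\cong\Ind_{A_t}^A\Ind_{\rA_{L_t}(x)}^{A_t}(\hV\otimes\rho)\cong\Ind_{A_t}^A\bigl(\hV\otimes\Ind_{\Gamma_{L,t}}^{\hW_t}\rho\bigr).
\end{equation}
Applying $\Sigma$ and Corollary~\ref{cor:sigma} gives the stated isomorphism. The category $\Rep(A|V)$ is stable under submodules. So the simple subobjects of $\Phi_t(\Ind\rho)$ are the images of the simple submodules of $\Ind\rho$. By~(C3), these are the elements of $\Irr(\hW_t|\rho)$.

\eqref{it:cocycle} The isomorphism in~\eqref{it:series} is canonical up to sign, and $\Phi_t$ is fully faithful. This gives the algebra isomorphism. The left-hand side is graded through its identification with $\cH(A,V_\rho)$. Under~\eqref{eq:tensor}, an endomorphism which sends $1\otimes\rho$ into $w\otimes\rho$ sends $1\otimes V_\rho$ into $w\otimes V_\rho$. So the gradings agree. The last claim is Lemma~\ref{lem:inflation} with $K=\hW_t$, $K'=\Gamma_{L,t}$ and $R=W^\circ$.

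\eqref{it:forget} The local system $\Lambda\Ind_{A_t}^A(\hV\otimes U)$ is the direct image of the local system defined by $\hV\otimes U$ on $G\times^{\rN_G(t)}(\cC+\fz^\circ)$. We have $\rN_G(t)\cap G^\circ=\rN_{G^\circ}(M)$. So this variety is the disjoint union of the translates of $G^\circ\cdot(\cC+\fz^\circ)$ by representatives of $\Pi/\Pi_t$. On the component of $1$, the local system is the one attached to $\overline V\otimes U_{|W^\circ}$. We conclude by applying $\IC$ and $\bT_G^{-1}$, since $\varepsilon_G$ is trivial on $G^\circ$.
\end{proof}

\begin{corollary}\label{cor:global}
The functors $\Phi_t$ induce a bijection
\[
\bigsqcup_t\Irr(\hW_t|\chi_t)\simto\fR_{G,\bk},
\]
where $t$ runs over representatives of the $G$-conjugacy classes of cuspidal triples for $G^\circ$, and $\chi_t$ is the central character of $t$.
\end{corollary}

\begin{proof}
A cuspidal triple of $G$ determines $t$ up to $G$-conjugacy. By the proof of Theorem~\ref{thm:main}\eqref{it:cusp}, the triples $(L,\cO,\cE_\rho)$ and $(L,\cO,\cE_{\rho'})$ are $G$-conjugate if and only if $\rho$ and $\rho'$ are $\hW_t$-conjugate. By Clifford's theorem, $\Irr(\hW_t|\chi_t)$ is the disjoint union of the sets $\Irr(\hW_t|\rho)$ over these conjugacy classes. Now use~\eqref{eq:partition} and Theorem~\ref{thm:main}\eqref{it:series}.
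\end{proof}

\begin{remark}
The bijections above do not depend on the auxiliary choices. Changing $x$ conjugates everything by an element of $M$.

Suppose the pinning is replaced by its conjugate under $g\in G^\circ$. Conjugation by $g$ identifies the two groups $\Gamma$, and this identification is well defined up to conjugation by $\Gamma_0$. All the constructions are transported by the automorphism induced by $(g,g)$ on $G\times_\Pi G_\pin$. This differs from the automorphism induced by $(1,g)$ by an inner automorphism, so $\hV$ is unchanged.

Finally, by~(C3), the parametrization of a series is determined by the isomorphism of Theorem~\ref{thm:main}\eqref{it:cocycle}, taken up to inner automorphisms. By Theorem~\ref{thm:sign}, that isomorphism is given, up to an inner automorphism, by $\res$ twisted by $\sgn$. So the parametrization does not depend on $B$ or on $P$.
\end{remark}

\begin{remark}\label{rmk:fields}
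Let $\bk_0$ be any field, with algebraic closure $\bk$. The simple $\bk_0$-modules of a finite group correspond to the $\mathrm{Aut}(\bk/\bk_0)$-orbits of its simple $\bk$-modules. Hence $\fR_{G,\bk_0}=\fR_{G,\bk}/\mathrm{Aut}(\bk/\bk_0)$. Our constructions commute with automorphisms of $\bk$. So Corollary~\ref{cor:global} also parametrizes $\fR_{G,\bk_0}$, by passing to orbits.
\end{remark}

\begin{corollary}\label{cor:vanishing}
\leavevmode
\begin{enumerate}
\item If $L$ is connected, the class in Theorem~\ref{thm:main}\eqref{it:cocycle} is the pullback to $W_t$ of $\chi_*[\Gamma_t]\in\mathsf H^2(\Pi_t,\bk^\times)$. It is then trivial if $\rZ(G^\circ)$ is connected, or if $G$ is the semidirect product of $G^\circ$ with a finite group acting by pinned automorphisms.
\item If $\rA_G(e)$ is abelian, the class is trivial for all cuspidal triples of $G$.
\end{enumerate}
\end{corollary}

\begin{proof}
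In~(1) we have $\Gamma_{L,t}=\Gamma_0$ and $\rho=\chi$. In the two special cases, $\chi$ is trivial or the extension $\Gamma$ splits. In~(2), $\rho$ is a character of a subgroup of the abelian group $\Gamma_t$, so it extends to $\Gamma_t$.
\end{proof}

\subsection{Examples}

\begin{example}
Consider the group of~\cite[Example~3.2]{AMS}, also discussed in~\cite[Example~5.4]{PR}, with $\mathrm{char}(\bk)\ne2$. There $L=G^\circ$ and $\hW_t=\Gamma$ is the quaternion group of order $8$, and $\chi$ is the nontrivial character of its center. Corollary~\ref{cor:vanishing}(1) identifies the cocycle with the class of the quaternion group as an extension of $(\bZ/2)^2$. The series has one element, which corresponds to the simple module of dimension $2$.
\end{example}

\begin{example}\label{ex:all}
Let $\Pi$ be any finite group, and let $\kappa\in\mathsf H^2(\Pi,\bk^\times)$ have order $n$. Then $n$ is invertible in $\bk$. Choose an injective character $\chi:\mu_n(\bC)\to\bk^\times$ and a central extension $\widetilde\Pi$ of $\Pi$ by $\mu_n(\bC)$ such that $\chi_*[\widetilde\Pi]=\kappa$. Let $\Pi$ act on the torus $S=(\bC^\times)^\Pi$ by permuting the factors, and set
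\[
G=S\rtimes\bigl((\mathrm{SL}_n(\bC)\times\widetilde\Pi)/\mu_n(\bC)\bigr),
\]
where $\mu_n(\bC)$ is embedded antidiagonally and the second factor acts on $S$ through $\Pi$. Then $G^\circ=S\times\mathrm{SL}_n(\bC)$ and $\Gamma=\widetilde\Pi$.

The local system with central character $\chi$ on the regular nilpotent orbit is cuspidal; see~\cite[\S10]{Lu1} and~\cite[Theorem~6.3]{AHJR2}. It defines a triple $t$ with $M=G^\circ$. Since $\Pi$ acts faithfully on $S$, we have $L=G^\circ$, and $W_t=\Pi$. By Corollary~\ref{cor:vanishing}(1), the cocycle of this series has class $\kappa$.
\end{example}

\end{document}
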